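\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\maps}{\colon}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\FinSet}{\mathrm{FinSet}}
\newcommand{\Cospan}{\mathrm{Cospan}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\rel}{\rightsquigarrow}
\newcommand{\then}{\mathbin{;}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\oX}{\overline X}

\title{When decorated corelations form a hypergraph category}
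\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fong showed that decorated corelations form a hypergraph category when the
factorisation system $(\mc E,\mc M)$ has $\mc M$ stable under pushout and the
decorations come from a symmetric lax monoidal functor on
$\mc C;\mc M^\opp$. We replace both hypotheses by conditions that are
necessary and sufficient. For an arbitrary factorisation system, corelations
decorated by a symmetric lax monoidal functor form a category exactly when
$\mc M$ is stable under pushout along morphisms of $\mc E$ and along coproduct
injections. Every hypergraph axiom other than the special law then holds, and
the special law holds exactly when the $\mc E$-part of each codiagonal is an
epimorphism. We then assume of the decorations only what is used to write down
the composition rule, and identify four equations that characterise when the
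construction works. The main point is a rigidity phenomenon: the unspecified
isomorphisms that witness associativity and unitality force the canonical
comparison maps to be invertible, and force the equations to hold strictly.
\end{abstract}

\section{Introduction}

Picture an amplifier whose terminals are gathered into cables. A channel joins
an input cable $U$ to an output cable $V$, and acts on signals by a real
$U\times V$ matrix. A device is a finite family of channels. When two devices
are plugged together, each pair of channels meeting in a cable becomes one
channel, and their matrices multiply:
\[
  \xymatrix@C=3pc{U \ar@/^/[r]^{A} \ar@/_/[r]_{A'} & V \ar[r]^{B} & W}
  \qquad\longmapsto\qquad
  \xymatrix@C=4pc{U \ar@/^/[r]^{AB} \ar@/_/[r]_{A'B} & W.}
\]
The composite remembers how many channels there are, but forgets which wires
of the middle cable a signal used.

Decorated corelations \cite{Fon18} were designed to describe this kind of
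partial forgetting. One starts from a category $\mc C$ with a factorisation
system $(\mc E,\mc M)$. A corelation is a cospan $X\to N\leftarrow Y$ for which
$X+Y\to N$ is in $\mc E$, and it is decorated by an element of a set $FN$. To
compose, one takes a pushout, discards the $\mc M$-part of the resulting
cospan, and moves the combined decoration back along that part. The main
theorem of \cite{Fon18} says that isomorphism classes of decorated corelations
form a hypergraph category, provided $\mc C$ has finite colimits and
\begin{enumerate}[(H1)]
\item $\mc M$ is stable under all pushouts;
\item $F$ is a symmetric lax monoidal functor $\mc C;\mc M^\opp\to\Set$, where
  $\mc C;\mc M^\opp$ consists of the cospans whose backward map is in $\mc M$.
\end{enumerate}

Our devices are decorated corelations, they compose by this rule, and they
form a hypergraph category. But their factorisation system violates (H1), as
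we shall see in \S\ref{sec.examples}. So the hypotheses are not the right
ones, and we ask which are.

The first answer retains Fong's kind of decoration. Write
$\cl{\mc C,\mc M^\opp}$ for the smallest subcategory of $\Cospan(\mc C)$ that
contains $\mc C$ and $\mc M^\opp$ and is closed under $+$. Under (H1) this is
$\mc C;\mc M^\opp$. Call the $\mc E$-part $X+X\to\oX$ of the codiagonal the
\define{cylinder} on $X$. We say that decorated corelations \define{form a
category} if composition of their isomorphism classes is associative and each
object has some identity.

\begin{theorem}\label{thm.A}
Let $\mc C$ be a category with finite colimits, let $(\mc E,\mc M)$ be any
factorisation system on it, and let
$F\maps(\cl{\mc C,\mc M^\opp},+)\to(\Set,\times)$ be a symmetric lax monoidal
functor.
\begin{enumerate}[(a)]
\item The $F$-decorated corelations form a category if and only if $\mc M$ is
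  stable under pushout along morphisms of $\mc E$ and along coproduct
  injections. In this case the monoidal product, coherence maps and Frobenius
  maps of \cite{Fon18} satisfy every axiom of a hypergraph category, except
  perhaps the special law.
\item With these structure maps they form a hypergraph category if and only
  if, in addition, every cylinder is an epimorphism.
\end{enumerate}
\end{theorem}

Neither condition mentions $F$. Call a morphism a \define{leg} if it is one of
the two maps of some corelation. The condition in (a) then says that $\mc M$
is \define{stable along legs}.

Hypothesis (H2) is also more than is needed, even when (H1) holds. The
composition rule only multiplies decorations, pushes them forward along legs,
and moves them back along legs in $\mc M$. We call a choice of these
operations a \emph{decorating datum} (Definition~\ref{def.datum}). The backward
operations are arbitrary functions, asked only to respect identities and
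isomorphisms. Our main theorem says exactly which data work. It refers to four
laws, given in Definition~\ref{def.laws}: functoriality (D1), base change along
legs (D2), the projection formula (D3), and the existence of a Kronecker delta
$\delta_X\in F\oX$ (D4).

\begin{theorem}\label{thm.B}
Let $\mc C$ be a category with finite coproducts, let $(\mc E,\mc M)$ be any
factorisation system such that pushouts of morphisms of $\mc E$ exist, and let
$F$ be a decorating datum. The following are equivalent.
\begin{enumerate}[(i)]
\item The $F$-decorated corelations form a category, and $1_{X+Y}=1_X+1_Y$ for
  all $X,Y$.
\item They form a symmetric monoidal category under $+$, with Frobenius maps
  satisfying every axiom of a hypergraph category except perhaps the special
  law.
\item $\mc M$ is stable along legs, and $F$ satisfies
  \textup{(D1)--(D4)}.
\end{enumerate}
When these hold, the Frobenius maps may be taken to be the spiders of
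\S\ref{sec.suff}. They make a hypergraph category if and only if every
cylinder is an epimorphism and every $\delta_X$ is idempotent.
\end{theorem}

Most of the work lies in necessity. Morphisms are isomorphism classes, so the
category axioms tell us only that certain isomorphisms exist. These need not
be natural or coherent, and need not be the canonical comparison maps. We are
not even told that the identities are cylinders. Moreover a corelation can have
automorphisms, so that an equation between morphisms gives an equation between
decorations only up to an unknown automorphism. We show that all of this slack
can be removed.

Two comments on scope. Every hypergraph category is equivalent to some
decorated corelation category \cite{Fon16,FSa18}, so what the theorems enlarge,
and then exhaust, is the class of valid presentations. And the criteria for the
special law concern the Frobenius maps supplied by the construction; we say
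nothing about unrelated Frobenius structures on the same monoidal category.

The undecorated question has a long history in its dual form, for relations.
Klein \cite{Kle70} and Kelly \cite{Kel91} treat proper factorisation systems,
where associativity is equivalent to stability. Pavlovi\'c \cite{Pav95} drops
properness while assuming stability; see also \cite{HSTY22,HN23}. Jayewardene
and Wyler \cite{JW00} give an associativity criterion weaker than stability
for monic relations, and to our knowledge the idea of testing stability only on
legs is theirs. Shulman \cite{Shu08} and Lawler \cite{Law15} build double
categories of relations from fibrations with restricted Beck--Chevalley
conditions. The closest recent work is by Nasu \cite{Nas25}, who proves that
the virtual double category of relations of a fibration with finite products
is a cartesian equipment exactly when the fibration is elementary existential.
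He also relates the separability axiom of \cite{LWW10}, a two-dimensional
special law, to uniqueness of identity proofs; our cylinder condition is of
this kind. In that work composites and identities have universal properties,
which are just what our hypotheses lack, and there are no decorations. For
decorated corelations, the later treatment by Fong and Sarazola \cite{FSa18}
keeps both (H1) and (H2).

\subsection*{Outline.}
We fix notation in \S\ref{sec.background} and introduce decorating data in
\S\ref{sec.data}. We then prove that stability along legs is necessary
(\S\ref{sec.stable}), that the four laws are necessary (\S\ref{sec.laws}), and
that together they suffice (\S\ref{sec.suff}). The examples of
\S\ref{sec.examples} include the cable devices and weighted bisets, and show
that each of our conditions can fail.

\section{Background}\label{sec.background}

Throughout, $\mc C$ and $(\mc E,\mc M)$ are as in Theorem~\ref{thm.B}. To avoid
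questions of size we take $\mc C$ to be essentially small.

\subsection*{Hypergraph categories}

A \define{commutative Frobenius monoid} in a symmetric monoidal category is an
object $X$ with a commutative monoid structure $(\mu,\eta)$ and a cocommutative
comonoid structure $(\mu^\circ,\eta^\circ)$ such that
\[
  (1\otimes\mu)\circ(\mu^\circ\otimes1)=\mu^\circ\circ\mu
  =(\mu\otimes1)\circ(1\otimes\mu^\circ).
\]
It is \define{special} if $\mu\circ\mu^\circ=1_X$. A \define{hypergraph
category} has a chosen special commutative Frobenius monoid on each object,
such that the one on $X\otimes Y$ is the tensor product of those on $X$ and $Y$,
and the one on the monoidal unit is trivial \cite{FSp18}.

\subsection*{Factorisation systems}

Our arguments are easier to follow with generalised elements, so from now on
we work in $\mc D=\mc C^\opp$. Morphisms of $\mc M^\opp$ are called
\define{covers}, and morphisms of $\mc E^\opp$ are called \define{displays}.
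Thus $\mc D$ has finite products, displays can be pulled back along any map, and
every map is a cover followed by a display. Each commutative square from a
cover to a display has a unique diagonal; we refer to this as orthogonality.
The following standard consequences will be used freely.
\begin{enumerate}[(F1)]
\item Displays are closed under pullback and finite products.
\item If $g$ and $gf$ are displays then so is $f$. If $f$ and $gf$ are covers
  then so is $g$.
\item A map that is both a cover and a display is invertible.
\item Two parallel maps are equal if they agree after precomposition with some
  cover and also agree after postcomposition with some display.
\end{enumerate}

The diagonal of $X$ factors as
\[
  X\xrightarrow{\ \iota\ }\oX\xrightarrow{(d_0,d_1)}X\times X .
\]
The cylinder on $X$ is an epimorphism of $\mc C$ precisely when $(d_0,d_1)$ is a
monomorphism of $\mc D$.

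\subsection*{Relations and legs}

A corelation in $\mc C$ becomes a \define{relation} $R\maps X\rel Y$ in $\mc D$,
that is, a display $R\to X\times Y$. A map $f\maps A\to B$ is a leg if
$(f,h)\maps A\to B\times Y$ is a display for some $h$. Equivalently, $f$ is a
display followed by a product projection. A \define{covering leg} is a leg that
is also a cover.

\begin{lemma}\label{lem.legs}
Displays and projections are legs, and legs are closed under composition.
Pullbacks of legs along arbitrary maps exist and are legs. If $m$ is a display
and $mf$ is a leg, then $f$ is a leg. In particular the cover part of a leg is
a covering leg.
\end{lemma}
\begin{proof}
The first claim is clear. If $(f,h)\maps A\to B\times Y$ and
$(g,k)\maps B\to C\times Z$ are displays, so is
$(gf,kf,h)=((g,k)\times1)(f,h)$. To pull $f$ back along $B'\to B$, pull $(f,h)$
back along $B'\times Y\to B\times Y$. The last claims follow by applying (F2) to
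$(mf,h)=(m\times1)(f,h)$.
\end{proof}

Stability along legs now reads: the pullback of a cover along a leg is a cover.
By pasting pullbacks it is enough to test this along displays and projections,
which is the condition of Theorem~\ref{thm.A}(a).

Given $R\maps X\rel Y$ and $S\maps Y\rel Z$, the map
$R\times_YS\to R\times Z\to X\times Y\times Z$ is a composite of displays. So
$R\times_YS\to X\times Z$ is a leg, and its display part is the
\define{composite} $R\then S$. We write composites of relations in this
diagrammatic order. For any relation $I\maps X\rel X$ we write $d_0,d_1$ for its
two legs.

\section{Decorating data}\label{sec.data}

We now list the operations that appear in the composition rule.

\begin{definition}\label{def.datum}
A \define{decorating datum} $F$ consists of
\begin{enumerate}[(i)]
\item a commutative monoid $(FA,\cdot,1)$ for each object $A$ of $\mc D$;
\item a homomorphism $f^*\maps FB\to FA$ for each leg $f\maps A\to B$, depending
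  functorially on $f$;
\item a function $e_!\maps FA\to FB$ for each covering leg $e\maps A\to B$, such
  that $(1_A)_!$ is the identity and $(veu)_!=(v^{-1})^*\,e_!\,(u^{-1})^*$ for
  all isomorphisms $u,v$.
\end{enumerate}
\end{definition}

In the notation of \cite{Fon18}, $f^*$ is $Ff$, the \define{transfer} $e_!$ is
$F(m^\opp)$, and $1$ is the empty decoration. When $f$ is an evident projection
from a product or pullback we often write $s$ for $f^*s$.

Let $P(X)$ be the set of isomorphism classes of pairs consisting of a display
$S\to X$ and an element of $FS$. Given a leg $f\maps A\to X$ and $a\in FA$,
factor $f$ as a cover $e\maps A\to A_1$ followed by a display. The
\define{reduction} of $a$ along $f$ is the class
\[
  \cl{A,a}=[A_1\to X,\ e_!a]\in P(X).
\]
By (iii) it does not depend on the factorisation, and if $f$ is a display it is
just the class of $(A,a)$.

A \define{decorated relation} $X\rel Y$ is an element of $P(X\times Y)$. These
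are the isomorphism classes of decorated corelations in $\mc C$. Their composite
and monoidal product are defined, on representing relations, by
\[
  \cl{R,r}\then\cl{S,s}=\cl{R\times_YS,\ r\cdot s},\qquad
  \cl{R,r}\otimes\cl{S,s}=\cl{R\times S,\ r\cdot s}.
\]
Exchanging the two legs gives the \define{converse} $\alpha^\circ$ of $\alpha$.
This operation reverses composition, so every statement has a \emph{mirror
image}.

Write $\omega_X=\cl{X,1}\maps1\rel X$. Then $\omega_X\then\cl{R,r}$ is the
reduction of $r$ along the right leg of $R$, and $\cl{R,r}\then\omega_Y^\circ$ is
its reduction along the left leg. The next observation is our means of getting
strict equations from equalities of classes.

\begin{lemma}\label{lem.rigid}
Let $f\maps A\to X$ be a leg, $a\in FA$ and $b\in FX$. Then $\cl{A,a}=\cl{X,b}$
in $P(X)$ if and only if $f$ is a cover and $f_!a=b$.
\end{lemma}
\begin{proof}
Factor $f=me$. The only map over $X$ from $m$ to $1_X$ is $m$. So the classes
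agree if and only if $m$ is invertible and $(m^{-1})^*e_!a=b$. For invertible
$m$ the left side is $f_!a$.
\end{proof}

Suppose for the rest of this section that covers are stable along legs. For a
leg $f\maps S\to X$, form $S\times_X\oX$ using $d_0$. The map
\[
  \iota_S=(1,\iota f)\maps S\longrightarrow S\times_X\oX
\]
is the pullback of $\iota$ along the leg $S\times_X\oX\to\oX$, and so is a cover.
Now let $f$ be the right leg of a relation $S\maps Y\rel X$, and map
$S\times_X\oX$ to $Y\times X$ using $d_1$. By orthogonality there is a unique map
\[
  \tau_S\maps S\times_X\oX\longrightarrow S
\]
over $Y\times X$ with $\tau_S\iota_S=1$. It is a covering leg, by (F2) and
Lemma~\ref{lem.legs}. Hence for $s\in FS$ and $\gamma\in F\oX$ we have
\begin{equation}\label{eq.conv}
  \cl{S,s}\then\cl{\oX,\gamma}=\cl{S,s*\gamma},
  \qquad\text{where } s*\gamma=(\tau_S)_!(s\cdot\gamma).
\end{equation}

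\begin{definition}\label{def.laws}
The four laws on a decorating datum are as follows. Here $e$ and $e'$ denote
covering legs.
\begin{enumerate}[(D1)]
\item $(e'e)_!=e'_!\,e_!$.
\item $f^*e_!=e'_!\,f'^*$ for every pullback square $ef'=fe'$ in which $f$ is a
  leg.
\item $e_!(a\cdot e^*b)=e_!a\cdot b$.
\item For each $X$ there is $\delta_X\in F\oX$ such that $s*\delta_X=s$ for every
  relation $S\maps Y\rel X$ and every $s\in FS$.
\end{enumerate}
\end{definition}

If one thinks of transfer as summation over fibres, (D4) is the rule
$\sum_xs(x)\delta(x,x')=s(x')$.

\section{Stability along legs is necessary}\label{sec.stable}

\begin{theorem}\label{thm.stable}
Let $F$ be a decorating datum such that decorated relations form a category.
Then covers are stable along legs, \textup{(D2)} and \textup{(D3)} hold, and the
identity on $X$ has underlying relation $\oX$.
\end{theorem}

\subsection*{Proof strategy:}
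Composition only ever produces covers that are legs, so associativity speaks
only of these. We deal with them first. To reach the remaining covers we show
that an identity relation behaves like a space of paths, along which elements
of any relation can be transported. Any cover can then be replaced by a
covering leg, using its mapping path space. This last step follows a pattern
familiar from homotopy theory and identity types \cite{GG08}. What is new is
that transport has to be extracted from isomorphisms about which we know
nothing.
\smallskip

We assume the hypothesis of Theorem~\ref{thm.stable} throughout this section.

\begin{lemma}\label{lem.coverlegs}
The pullback of a covering leg along a leg is a covering leg, and
\textup{(D2)} and \textup{(D3)} hold.
\end{lemma}
\begin{proof}
Let $e\maps A\to B$ be a covering leg and $a\in FA$. Choose a display
$A\to Y\times B$ with second component $e$, and put
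$\alpha=\cl{A,a}\maps Y\rel B$. Then $\omega_Y\then\alpha=\cl{B,e_!a}$.

First let $m\maps B'\to B$ be a display and $b\in FB'$. Let $\cl{I,\delta}$ be the
identity on $B'$, with $I$ a relation. Define $\theta\maps B\rel B'$ to be the
display $(md_0,d_1)\maps I\to B\times B'$ with decoration $d_0^*b\cdot\delta$. For
every $\cl{R,r}\maps Z\rel B$ we have
\[
  \cl{R,r}\then\theta=\cl{R\times_BB',\,r\cdot b}\then\cl{I,\delta}
  =\cl{R\times_BB',\,r\cdot b},
\]
because both composites are the reduction of $r\cdot b\cdot\delta$ along
$R\times_BI\to Z\times B'$. So the equation
$\omega_Y\then(\alpha\then\theta)=(\omega_Y\then\alpha)\then\theta$ reads
\[
  \cl{A\times_BB',\,a\cdot b}=\cl{B',\,m^*e_!a\cdot b}\quad\text{in }P(B').
\]
By Lemma~\ref{lem.rigid}, the projection $e'\maps A\times_BB'\to B'$ is a cover
and $e'_!(a\cdot b)=m^*e_!a\cdot b$. Taking $m=1$ gives (D3), and taking $b=1$
gives (D2) along displays.

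Next let $W$ be any object. The equation
$\alpha^\circ\then(\omega_Y^\circ\then\omega_W)
=(\alpha^\circ\then\omega_Y^\circ)\then\omega_W$ reads
\[
  \cl{A\times W,\,a}=\cl{B\times W,\,e_!a}\quad\text{in }P(B\times W).
\]
By Lemma~\ref{lem.rigid} again, $e\times1_W$ is a cover and (D2) holds along
projections. Every leg is a display followed by a projection, so pasting the
two cases proves the lemma.
\end{proof}

Decorations play no further part in this section. Every relation has at least
one decoration, so isomorphism classes of undecorated relations also form a
category. Call a relation $I\maps X\rel X$ a \define{unit} if it represents the
identity of this category. A \define{reflexivity} for $I$ is a map
$\rho\maps X\to I$ with $d_0\rho=d_1\rho=1_X$. The converse of a unit is a unit.

\begin{lemma}\label{lem.refl}
Both legs of a unit are covers, and every unit has a reflexivity.
\end{lemma}
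\begin{proof}
The first claim restates $\omega_X\then I\cong\omega_X$ and its mirror image.
Since $I\then I^\circ\cong I$, there is a map
$k\maps\{(p,q)\mid d_1p=d_1q\}\to I$ such that $k(p,q)$ lies over
$(d_0p,d_0q)$. Then $p\mapsto k(p,p)$ and the diagonal of $X$ form a commutative
square from the cover $d_0\maps I\to X$ to the display $I\to X\times X$.
Orthogonality gives a reflexivity.
\end{proof}

Let $I$ be a unit on $X$ and $\rho$ any reflexivity. For a relation
$S\maps Y\rel X$ with right leg $f$, write $TS=S\then I$. Let
$e_S\maps S\times_XI\to TS$ be the defining cover, and put
\[
  u_S\maps S\longrightarrow TS,\qquad u_S(s)=e_S(s,\rho fs).
\]
Suppose $n\maps S\to S'$ is a map of relations lying over some
$g\times1\maps Y\times X\to Y'\times X$. Orthogonality gives a unique
$Tn\maps TS\to TS'$ over $g\times1$ with $Tn\circ e_S=e_{S'}\circ(n\times1)$. So
$T$ is a functor, and $e$ and $u$ are natural. We know that $TS\cong S$ by some
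isomorphism. The key lemma says that the canonical map is one.

\begin{lemma}\label{lem.key}
For every unit, every reflexivity and every $S\maps Y\rel X$, the map $u_S$ is
invertible.
\end{lemma}
\begin{proof}
\emph{The case $Y=1$.} Here $S$ is a display $m\maps S\to X$. Let $J$ be a unit
on the \emph{object} $S$. We compare two relations $S\rel X$. The first is
$W=S\times_XI$, with $(s,p)$ lying over $(s,d_1p)$. The second, $J'$, is $J$ with
legs $(d_0,md_1)$. Both are displays over $S\times X$ by (F1). The composites
$J\then W$ and $J'\then I$ are display parts of the same map, namely
\[
  \{(j,p)\mid md_1j=d_0p\}\longrightarrow S\times X,\qquad
  (j,p)\longmapsto(d_0j,d_1p).
\]
As $I$ and $J$ are units, $W\cong J'$. That is, there is an isomorphism
$w\maps W\to J$ with
\[
  d_0w(s,p)=s,\qquad md_1w(s,p)=d_1p .
\]
By Lemma~\ref{lem.refl}, $d_1w$ is a cover. The second equation is therefore a
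factorisation defining $TS$, and we may identify $TS$ with $S$ and $e_S$ with
$d_1w$. Then $u_S$ becomes the endomorphism $\phi=d_1h$ of $S$, where
$h(s)=w(s,\rho ms)$. Note that $d_0h=1$.

Since $m\phi=m$, the map $\phi$ is a display by (F2). Regard it as a relation
$\Phi\maps S\rel1$. From $J\then\Phi\cong\Phi$ we get a map
\[
  k\maps\{(j,s)\mid d_1j=\phi s\}\longrightarrow S
  \qquad\text{with}\qquad \phi k(j,s)=d_0j .
\]
Then $s\mapsto k(hs,s)$ is a section of $\phi$. We have shown that $u_S$ is a
split epimorphism for every display $S\to X$.

Let $\sigma$ be a section of $u_S$; it is a map over $X$. By naturality
$T\sigma\circ u_{TS}=u_S\circ\sigma=1$. So $u_{TS}$ is a split monomorphism as
well as a split epimorphism, and is invertible. Since $S\cong TS$ over $X$,
naturality shows that $u_S$ is invertible too.

\emph{The general case.} Choose a unit $K$ on $Y$ and a reflexivity $\rho'$ for
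it. Write $T'$ and $u'$ for the analogues of $T$ and $u$ acting in the $Y$
coordinate. For any display $S\to Z\times Y\times X$, consider
\[
  (S\times_XI)\times_YK\xrightarrow{\ e_S\times1\ }TS\times_YK
  \longrightarrow T'TS .
\]
The first map is a pullback of the covering leg $e_S$ along a leg, so the
composite is a cover by Lemma~\ref{lem.coverlegs}. Hence
$S\then(K\times I)\cong T'TS\cong S$. So $K\times I$ is a right identity on
$Y\times X$, and therefore a unit. It has reflexivity $\rho'\times\rho$.

Now take $Z=1$. The canonical map for this unit is $u'_{TS}\circ u_S$, and it is
invertible by the first case. So $u_S$ is a split monomorphism and $u'_{TS}$ is a
split epimorphism. Exchanging the roles of $X$ and $Y$ shows that $u_{T'S}$ is a
split epimorphism. Since $T'S\cong S$ over $Y\times X$, so is $u_S$. Thus $u_S$ is
invertible.
\end{proof}

We may now define \define{transport} $S\times_XI\to S$ by
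$s\triangleleft p=u_S^{-1}e_S(s,p)$. From the definition and the naturality of
$e$ and $u$ we have:
\begin{enumerate}[(T1)]
\item if $s$ lies over $(y,d_0p)$, then $s\triangleleft p$ lies over $(y,d_1p)$;
\item if $s$ lies over $(y,x)$, then $s\triangleleft\rho x=s$;
\item $n(s\triangleleft p)=n(s)\triangleleft p$ for every map of relations $n$
  over some $g\times1_X$.
\end{enumerate}

\begin{lemma}\label{lem.paths}
For every map $f\maps A\to X$, the map $\rho_f=(1,\rho f)\maps A\to A\times_XI$ is
a cover. In particular every reflexivity is a cover, and $I\cong\oX$ over
$X\times X$.
\end{lemma}
\begin{proof}
Transport in the relation $I$ itself gives an endomorphism
$\psi(p)=\rho d_0p\triangleleft p$ of $I$ over $X\times X$. It is the composite of
$p\mapsto e_I(\rho d_0p,p)$ with $u_I^{-1}$. The first of these is invertible by
the mirror image of Lemma~\ref{lem.key}, so $\psi$ is invertible.

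Regard $W=A\times_XI$ as a relation $A\rel X$, with $(a,p)$ over $(a,d_1p)$.
Factor $\rho_f$ as a cover $c\maps A\to G$ followed by a display $n\maps G\to W$.
Then $G$ is also a relation $A\rel X$, and we define $k\maps W\to G$ by
$k(a,p)=c(a)\triangleleft p$.

By (T1), $k$ lies over $A\times X$. By (T2), $knc=k\rho_f=c$. So $kn=1$ by (F4).
On the other hand, apply (T3) first to $n$ and then to the projection $W\to I$,
which lies over $f\times1$. Together with (T1) this gives
\[
  nk(a,p)=(a,\rho fa)\triangleleft p=(a,\psi p).
\]
So $nk$ is invertible. Hence $n$ is invertible and $\rho_f$ is a cover. For the
last claim take $f=1_X$ and use uniqueness of factorisations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.stable}]
It remains to show that the pullback of an arbitrary cover $e\maps A\to X$ along
a leg $g\maps R\to X$ is a cover. Make $g$ the right leg of a relation
$R\maps Y\rel X$, and consider
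\[
  \chi\maps\{(r,p)\mid gr=d_0p\}\longrightarrow\{(p,r)\mid d_1p=gr\},\qquad
  \chi(r,p)=(p,\,r\triangleleft p).
\]
Its domain and codomain are pullbacks of $R\to Y\times X$, and so are displays
over $Y\times I$. By (T1), $\chi$ is a map over $Y\times I$, so it is a display by
(F2). By (T2), $\chi\rho_g=(\rho g,1)$. Here $\rho_g$ and $(\rho g,1)$ are covers,
by Lemma~\ref{lem.paths} and its mirror image, so $\chi$ is a cover by (F2).
Hence $\chi$ is invertible.

The map $\bar e\maps A\times_XI\to X$, $(a,p)\mapsto d_1p$, is a leg. It is a
cover by (F2), because $\bar e\rho_e=e$. By Lemma~\ref{lem.coverlegs}, its
pullback $A\times_XI\times_XR\to R$ along $g$ is a cover. Write
$f\maps A\times_XR\to X$ for the evident map. The projection $A\times_XR\to R$ is
the composite
\[
  A\times_XR\xrightarrow{\ \rho_f\ }(A\times_XR)\times_XI
  \xrightarrow{\ 1\times\chi\ }A\times_XI\times_XR\longrightarrow R
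\]
of a cover, an isomorphism and a cover.
\end{proof}

\section{The four laws are necessary}\label{sec.laws}

Two of the laws have already appeared. Functoriality of transfer comes from the
monoidal product.

\begin{proposition}\label{prop.D1}
If decorated relations form a category in which $1_{Y\times Z}=1_Y\otimes1_Z$
for all $Y,Z$, then \textup{(D1)} holds.
\end{proposition}
\begin{proof}
Let $e\maps A\to B$ and $e'\maps B\to C$ be covering legs, and let $a\in FA$.
Choose displays $A\to B\times Z$ and $B\to C\times Y$ with first components $e$
and $e'$. They combine to a display $A\to C\times Y\times Z$. Put
$\alpha=\cl{A,a}\maps C\rel Y\times Z$.

Let $\cl{I,\delta}$ and $\cl{J,\gamma}$ be the identities on $Y$ and $Z$, and
define
\[
  \kappa=\cl{I\times Z,\delta}\maps Y\times Z\rel Y,\qquad
  \lambda=\cl{Y\times J,\gamma}\maps Y\times Z\rel Z .
\]
From $1_Y\then\omega_Y^\circ=\omega_Y^\circ$ and Lemma~\ref{lem.rigid} we get
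$(d_0)_!\delta=1$. Likewise $(d_0)_!\gamma=1$. So (D2) gives
\begin{equation}\label{eq.discard}
  \kappa\then\omega_Y^\circ=\omega_{Y\times Z}^\circ=\lambda\then\omega_Z^\circ .
\end{equation}

The object $A\times_YI$ is a display over $C\times Y\times Z\times Y$, where the
last coordinate is $d_1$. Moving that coordinate to the left side, we get a
decorated relation
\[
  \beta=\cl{A\times_YI,\ a\cdot\delta}\maps C\times Y\rel Y\times Z .
\]
The definition of composition gives
\begin{align*}
  \beta\then\omega^\circ_{Y\times Z}&=\alpha\then\kappa
    &&\text{in }P(C\times Y),\\
  \beta\then\lambda&=\alpha\then(1_Y\otimes1_Z)
    &&\text{in }P(C\times Y\times Z).
\end{align*}
Indeed, both sides of the first equation reduce $(A\times_YI,\ a\cdot\delta)$, and
both sides of the second reduce
$((A\times_YI)\times_ZJ,\ a\cdot\delta\cdot\gamma)$, along the same legs. By
hypothesis the second equals $\cl{A,a}$. So, by \eqref{eq.discard},
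$\alpha\then\kappa=(\beta\then\lambda)\then\omega_Z^\circ$ is the reduction of $a$
along $A\to C\times Y$. This is $\cl{B,e_!a}$. Using \eqref{eq.discard} once more,
\[
  \cl{C,(e'e)_!a}=\alpha\then\omega_{Y\times Z}^\circ
  =(\alpha\then\kappa)\then\omega_Y^\circ=\cl{C,e'_!e_!a}.
\]
Now apply Lemma~\ref{lem.rigid}.
\end{proof}

The last law needs a different argument, since a decoration representing the
identity need not satisfy it (see \S\ref{ssec.bisets}). We show that some
representative does.

\begin{proposition}\label{prop.D4}
If decorated relations form a category and \textup{(D1)} holds, then
\textup{(D4)} holds.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm.stable} we may use (D2), (D3) and \eqref{eq.conv}. Let
$S\maps Y\rel X$ be a relation. We first show that
\begin{equation}\label{eq.action}
  (s*\gamma)*\gamma'=s*(\gamma*\gamma')
  \qquad\text{for } s\in FS \text{ and }\gamma,\gamma'\in F\oX .
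\end{equation}
Put $U=S\times_X\oX\times_X\oX$. The maps $\tau_S\times1$ and $1\times\tau_{\oX}$
from $U$ to $S\times_X\oX$ are pullbacks of $\tau_S$ and $\tau_{\oX}$ along legs.
So by (D1)--(D3), the two sides of \eqref{eq.action} are the transfers of
$s\cdot\gamma\cdot\gamma'$ along $\tau_S(\tau_S\times1)$ and
$\tau_S(1\times\tau_{\oX})$. Both maps lie over $Y\times X$, and both are
retractions of the cover $\iota_{S\times_X\oX}\,\iota_S\maps S\to U$. They are
equal by (F4), which proves \eqref{eq.action}.

Let $\cl{\oX,\delta}$ be the identity on $X$. For $s\in FS$, equation
\eqref{eq.conv} gives an automorphism $v$ of $S$ over $Y\times X$ with
$s=v^*(s*\delta)$. By (F4) we have $\tau_S(v\times1)=v\tau_S$, and hence
$s=(v^*s)*\delta$. So $t\mapsto t*\delta$ is a surjection of $FS$.

By (F4) again, $\tau_{\oX}$ is the only map $\oX\times_X\oX\to\oX$ over
$X\times X$ whose composite with the cover $(\iota,\iota)$ is $\iota$. It
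therefore coincides with its mirror image. The mirror image of the previous
paragraph, for $S=\oX$, then says that $\gamma\mapsto\delta*\gamma$ is a
surjection of $F\oX$. Choose $\delta_X$ with $\delta*\delta_X=\delta$. Writing any
$s\in FS$ as $t*\delta$, we find
\[
  s*\delta_X=t*(\delta*\delta_X)=t*\delta=s. \qedhere
\]
\end{proof}

\section{Hypergraph categories of decorated corelations}\label{sec.suff}

We turn to sufficiency.

\begin{theorem}\label{thm.suff}
Suppose covers are stable along legs and $F$ satisfies \textup{(D1)--(D4)}. Then
the following data satisfy every axiom of a hypergraph category, except perhaps
the special law.
\begin{center}\upshape
\begin{tabular}{|c|p{.6\textwidth}|}
\hline
\multicolumn{2}{|c|}{The symmetric monoidal category $F\mathrm{Corel}$}\\
\hline
\textbf{objects} & those of $\mc D=\mc C^\opp$\\
\textbf{morphisms} & elements of $P(X\times Y)$\\
\textbf{composition} & $\cl{R,r}\then\cl{S,s}=\cl{R\times_YS,\ r\cdot s}$\\
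\textbf{identities} & $\Delta_X=\cl{\oX,\delta_X}$\\
\textbf{monoidal product} & $\cl{R,r}\otimes\cl{S,s}=\cl{R\times S,\ r\cdot s}$\\
\textbf{coherence maps} & identities, with one foot moved along a coherence map
  of $(\mc D,\times)$\\
\textbf{Frobenius maps} & the spiders \eqref{eq.spider}\\
\hline
\end{tabular}
\end{center}
The special law holds at $X$ if and only if $\oX\to X\times X$ is a monomorphism
and $\delta_X\cdot\delta_X=\delta_X$.
\end{theorem}

\subsection*{Proof strategy:}
In \cite{Fon18} the axioms are inherited from decorated cospans, because taking
$\mc E$-parts preserves composition. That route is closed whenever (H1) fails.
Indeed, for a cover $A\to B$ the spans $1\leftarrow A\to B$ and
$1\leftarrow B\xrightarrow{1}B$ have the same display part. Their composites with
$B\leftarrow R\xrightarrow{1}R$ have the same display part only if
$A\times_BR\to R$ is a cover.

We instead set up a calculus of products and sums over variables, in the manner
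of hyperdoctrines \cite{Lawv70} and valuation algebras \cite{SS90}. Diagonals
need not be legs, so we cannot substitute one variable for two. The Frobenius
maps must therefore be built out of the identities.
\smallskip

We assume the hypotheses of Theorem~\ref{thm.suff} until its proof is complete.

\begin{lemma}\label{lem.calculus}
For legs $A\to X$, $B\to X$, $f\maps X'\to X$ and $g\maps X\to X''$, the formulas
\[
  \cl{A,a}\cdot\cl{B,b}=\cl{A\times_XB,\,a\cdot b},\qquad
  f^*\cl{A,a}=\cl{A\times_XX',\,a},\qquad
  g_!\cl{A,a}=\cl{A,a}
\]
give well-defined operations $P(X)^2\to P(X)$, $P(X)\to P(X')$ and
$P(X)\to P(X'')$. Each $P(X)$ is a commutative monoid, each $f^*$ is a
homomorphism, and $f^*$ and $g_!$ are functorial. Moreover $f^*g_!=g'_!f'^*$ for
each pullback square of legs $gf'=fg'$, and
$g_!(\phi\cdot g^*\psi)=g_!\phi\cdot\psi$.
\end{lemma}
\begin{proof}
If $e\maps C\to C_1$ is a covering leg and $C_1\to V$ is a leg, then (D1) gives
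\begin{equation}\label{eq.slide}
  \cl{C,c}=\cl{C_1,e_!c}\quad\text{in }P(V).
\end{equation}
The three formulas respect isomorphisms. So, using the symmetry of the first, it
is enough to show that they are unchanged when $(A,a)$ is replaced by
$(A_1,e_!a)$, where $e\maps A\to A_1$ is the cover part of $A\to X$. For $g_!$
this is \eqref{eq.slide}. For the product,
$e\times1\maps A\times_XB\to A_1\times_XB$ is a pullback of $e$ along a leg. So it
is a covering leg, and $(e\times1)_!(a\cdot b)=e_!a\cdot b$ by (D2) and (D3). Now
use \eqref{eq.slide}. The same argument with $B=V=X'$ and $b=1$ deals with $f^*$.

Compound expressions can thus be evaluated without reducing along the way. Each
remaining identity then compares two iterated pullbacks which are canonically
isomorphic and carry the same product of decorations.
\end{proof}

Write an element of $P(X_1\times\dots\times X_n)$ as $\phi(x_1,\dots,x_n)$, with
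distinct variables. We reorder variables, and add dummy ones, by applying $f^*$
for symmetries and projections. We write $\sum_x$ for $g_!$, where $g$ is the
projection deleting $x$. By Lemma~\ref{lem.calculus}, sums are compatible with
reordering and with dummy variables, and
\[
  \textstyle\sum_x\sum_y=\sum_{(x,y)}=\sum_y\sum_x,\qquad
  \sum_x\phi\psi=\phi\sum_x\psi\quad\text{if $x$ does not occur in $\phi$}.
\]
In this notation
\[
  (\phi\then\psi)(x,z)=\sum_y\phi(x,y)\,\psi(y,z),\qquad
  (\phi\otimes\psi)(x,x',y,y')=\phi(x,y)\,\psi(x',y').
\]

\begin{proof}[Proof of Theorem~\ref{thm.suff}]
\emph{The category.} Both bracketings of a triple composite equal
$\sum_{y,z}\phi(x,y)\psi(y,z)\xi(z,w)$. By \eqref{eq.conv} and (D4), $\Delta_X$ is
a right identity. So $\Delta_X^\circ$ is a left identity, and
$\Delta_X^\circ=\Delta_X^\circ\then\Delta_X=\Delta_X$. Thus $\Delta=\Delta_X$ is a
two-sided identity, it is symmetric in its two variables, and
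\begin{equation}\label{eq.sift}
  \sum_x\phi(\vec y,x)\,\Delta(x,x')=\phi(\vec y,x')
  \qquad\text{whenever $x'$ does not occur in $\vec y$.}
\end{equation}

\emph{The monoidal structure.} The interchange law is the identity
\[
  \sum_{y,y'}\phi(x,y)\phi'(x',y')\psi(y,z)\psi'(y',z')
  =\Big(\sum_y\phi(x,y)\psi(y,z)\Big)\Big(\sum_{y'}\phi'(x',y')\psi'(y',z')\Big).
\]
Two uses of \eqref{eq.sift} show that $\Delta_X\otimes\Delta_Y$ is a right
identity, so it equals $\Delta_{X\times Y}$. Thus $\otimes$ is a functor. The unit
of the monoid $P(1\times1)$ is a right identity on $1$, so it equals $\Delta_1$.

For an isomorphism $a\maps X\to X'$ of $\mc D$, put $\hat a=(1\times a)_!\Delta_X$.
Composition is invariant under isomorphisms of the feet, so
$(a\times a)_!\Delta_X$ is an identity and equals $\Delta_{X'}$. It follows that
\[
  \phi\then\hat a=(1\times a)_!\phi,\qquad
  \hat a\then\psi=(a^{-1}\times1)_!\psi .
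\]
So $a\mapsto\hat a$ preserves identities and composites, and it sends $a\times b$
to $\hat a\otimes\hat b$. The images of the associators, unitors and symmetries of
$(\mc D,\times)$ therefore satisfy the coherence axioms. Also
$\phi\then\hat b=\hat a\then\psi$ if and only if $\psi=(a\times b)_!\phi$. So their
naturality amounts to the associativity, unit and commutativity laws of the
monoids $P(-)$.

\emph{The Frobenius structure.} For $n\ge1$ define the \define{spider}
\begin{equation}\label{eq.spider}
  \Delta(x_1,\dots,x_n)=\sum_w\prod_{i=1}^n\Delta(w,x_i)\ \in P(X^n).
\end{equation}
It is symmetric in its variables. By \eqref{eq.sift} it is $1$ when $n=1$, and is
the identity when $n=2$. Let $\mu$ and $\mu^\circ$ be the spider with $n=3$, and let
$\eta$ and $\eta^\circ$ be the spider with $n=1$. For disjoint lists $\vec x$ and
$\vec z$, two uses of \eqref{eq.sift} give
\[
  \sum_y\Delta(\vec x,y)\,\Delta(y,\vec z)
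  =\sum_{w,w'}\prod_i\Delta(w,x_i)\cdot\Delta(w,w')\cdot\prod_j\Delta(w',z_j)
  =\Delta(\vec x,\vec z).
\]
Once identities have been removed by \eqref{eq.sift}, each term in the
associativity, coassociativity and Frobenius laws consists of two spiders joined
along one variable. So each equals the spider with $n=4$. In the same way the
composites in the unit and counit laws equal the spider with $n=2$.
Commutativity and cocommutativity follow from symmetry. Since
$\Delta_{X\times Y}=\Delta_X\otimes\Delta_Y$ and $\Delta_1=1$, a spider on
$X\times Y$ is the product of the spiders on $X$ and $Y$, and the spiders on $1$
are trivial. This is the required compatibility with $\otimes$.

\emph{The special law.} Using \eqref{eq.sift} four times,
\[
  (\mu^\circ\then\mu)(x,x')=\sum_{y,z}\Delta(x,y,z)\,\Delta(y,z,x')
  =\sum_{w,w'}\Delta(w,x)\,\Delta(w,w')^2\,\Delta(w',x')=\Delta(x,x')^2 .
\]
So the special law says that $\Delta^2=\Delta$ in the monoid $P(X\times X)$. The
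display underlying $\Delta^2$ is the kernel pair $K=\oX\times_{X\times X}\oX$.

Suppose $\Delta^2=\Delta$. Then there is an isomorphism $v\maps\oX\to K$ over
$X\times X$. Let $\pi\maps K\to\oX$ be the first projection. The endomorphism
$\pi v$ of $\oX$ lies over $X\times X$, so it is a display. Now that we have a
category, Lemma~\ref{lem.paths} applies, and shows that the reflexivity
$\pi v\iota$ is a cover. So $\pi v$ is also a cover, and is invertible. Hence $\pi$
is invertible, which says that $\oX\to X\times X$ is a monomorphism.

Finally, suppose $\oX\to X\times X$ is a monomorphism. Then
$\Delta^2=\cl{\oX,\delta_X\cdot\delta_X}$, and the only automorphism of $\oX$ over
$X\times X$ is the identity. So $\Delta^2=\Delta$ if and only if $\delta_X$ is
idempotent.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm.B}]
Clearly (ii) implies (i). Theorem~\ref{thm.stable} and
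Propositions~\ref{prop.D1} and~\ref{prop.D4} show that (i) implies (iii).
Theorem~\ref{thm.suff} shows that (iii) implies (ii), and gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
View $\cl{\mc C,\mc M^\opp}$ as a subcategory of $\Span(\mc D)$. The functor
$(F,\varphi)$ gives functions $f^*$ for all maps $f$ of $\mc D$, and $e_!$ for all
covers $e$, both functorially. Each $FA$ is a commutative monoid, with
$a\cdot b=(1_A,1_A)^*\varphi(a,b)$ and the empty decoration as unit, and each $f^*$
is a homomorphism. So we have a decorating datum, and its composition and
monoidal product are those of \cite{Fon18}. If decorated corelations form a
category, then $\mc M$ is stable along legs by Theorem~\ref{thm.stable}.

Conversely, assume stability along legs. Then (D1)--(D3) hold for \emph{all}
covers, whether or not they are legs. For (D1) and (D2) this is because the two
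sides are images of the same span. For (D3), note that the pullback of
$e\times1\maps A\times B\to B\times B$ along the diagonal is $e\maps A\to B$. With
the naturality of $\varphi$ this gives
\[
  e_!a\cdot b=(1_B,1_B)^*\varphi(e_!a,b)=e_!\,(1_A,e)^*\varphi(a,b)
  =e_!(a\cdot e^*b).
\]
Put $\delta_X=\iota_!1$. For any leg $S\to X$ and $s\in FS$, (D2) and (D3) give
\begin{equation}\label{eq.delta}
  s\cdot\delta_X=s\cdot(\iota_S)_!1=(\iota_S)_!s\quad\text{in }F(S\times_X\oX).
\end{equation}
As $\tau_S\iota_S=1$, this proves (D4). Since $\iota$ is a split monomorphism, its
pullback along itself is $1_X$, and so $\iota^*\iota_!=1$. Hence
$\delta_X\cdot\delta_X=\iota_!(\iota^*\iota_!1)=\delta_X$.

Theorem~\ref{thm.suff} now gives (a) and (b), once we check that its structure
maps are those of \cite{Fon18}. The latter are obtained by factoring the graph
$(1,a)$ of a coherence isomorphism, or a diagonal $X\to X^n$, and transferring the
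empty decoration along the cover part. For a graph the result is $\hat a$, by the
definition of $\delta_X$. The spider is the reduction of $\prod_i\delta_X(p_i)$
along
\[
  V=\{(p_1,\dots,p_n)\in\oX^{\,n}\mid d_0p_1=\dots=d_0p_n\}\longrightarrow X^n,
  \qquad (p_i)_i\longmapsto(d_1p_i)_i .
\]
Let $e$ be the cover part of this leg. The map $j=(\iota,\dots,\iota)\maps X\to V$
is a composite of $n$ covers of the form $\iota_S$, and
$j_!1=\prod_i\delta_X(p_i)$ by \eqref{eq.delta}. So $ej$ is the cover part of the
diagonal $X\to X^n$, and the spider carries the decoration $(ej)_!1$, as required.
\end{proof}

\begin{remark}
Fong's theorem is a special case. Under (H1), the map
$X=X\times_{X\times X}X\to\oX\times_{X\times X}\oX$ is a composite of two pullbacks
of $\iota$, and so is a cover. By (F2) the diagonal
$\oX\to\oX\times_{X\times X}\oX$ is then both a cover and a display. So it is
invertible, and every cylinder is an epimorphism.
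\end{remark}

\section{Examples}\label{sec.examples}

We begin with two examples in which (H1) fails. The first satisfies every axiom
but the special law. The second is the hypergraph category from the
introduction. We then test the remaining conditions.

\subsection{Weighted bisets}\label{ssec.bisets}

Let $\mc D$ be the category of finite groupoids and functors. Street and Walters
\cite{SW73} showed that final functors and discrete fibrations form a
factorisation system on the category of small categories. A functor
$f\maps A\to B$ factors through the category of elements of
$b\mapsto\pi_0(b\downarrow f)$, so this system restricts to $\mc D$. There the
covers are the full and essentially surjective functors.

Covers are stable along legs. Indeed, let $e\maps A\to B$ be a cover and
$g\maps R\to B$ a leg. Discrete fibrations and projections lift isomorphisms, so
$g$ does too. Given $r$ in $R$, lift an isomorphism $gr\cong ea$; this shows that
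$A\times_BR\to R$ is essentially surjective. It is full because $e$ is. But covers
are not stable under all pullbacks. Let $\mathbf 2$ be the groupoid with two
objects and exactly one arrow from each object to each object. The two functors
$1\to\mathbf 2$ are covers, and their pullback is empty.

Let $FA=\R^{\mathrm{Ob}\,A}$, with $f^*$ given by precomposition and $e_!$ by
summation over fibres. Since $\mathrm{Ob}$ preserves finite limits, this is a
symmetric lax monoidal functor on all of $\Span(\mc D)$: it is the matrix functor
of \cite{Fon18} composed with $\mathrm{Ob}$. So Theorem~\ref{thm.A}(a) applies.

For groups $G$ and $H$, a relation $G\rel H$ is a finite $(G,H)$-biset, as in
\cite{Bou10}, and a decoration is an arbitrary real function on it. The composite
of $(U,s)$ and $(V,t)$ is the set of $H$-orbits in $U\times V$. The weight of an
orbit is the sum of $s(u)t(v)$ over its elements.

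Here $\oX$ is the groupoid of arrows of $X$. The functor $\oX\to X\times X$ is a
monomorphism only when $X$ has no nontrivial automorphisms, so the special law
fails at every nontrivial group. The identity on $G$ is the biset $G$, weighted by
the indicator function of the neutral element. The indicator function of any other
central element represents the same morphism but violates (D4). This is the
ambiguity that Proposition~\ref{prop.D4} removes.

\subsection{Cables}

Restrict the previous example to groupoids with no nontrivial automorphisms. These
are finite sets partitioned into blocks, which we think of as wires gathered into
cables. They are closed under finite limits and under the factorisation. A cover is
a map inducing a bijection on blocks, and a display maps each block bijectively
onto a block.

A relation $X\rel Y$ is thus a finite disjoint union of copies of blocks
$U\times V$ of $X\times Y$. A decoration puts a real $U\times V$ matrix on each
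copy. In a composite, each copy of $U\times V$ and each copy of $V\times W$
contribute a block $U\times V\times W$ to the pullback. The cover part projects this
onto a copy of $U\times W$, and the transfer sums over $V$. So we recover the
devices of the introduction and their composition.

Covers are still stable along legs, and now each $\oX\to X\times X$ is a
monomorphism. By Theorem~\ref{thm.A}(b), devices form a hypergraph category. The
groupoid $\mathbf 2$ is a cable with two wires, so (H1) still fails.

\subsection{The remaining conditions}

\begin{example}
Hypothesis (H2) is not necessary, even in the presence of (H1). Let $\mc D$ be
finite groupoids, but now let every functor be a cover and let the displays be the
isomorphisms. Up to isomorphism the legs are the projections. Put
$FA=\R^{\pi_0A}$, with precomposition and summation over the fibres of $\pi_0e$. As
$\pi_0$ preserves finite products, (D1)--(D4) hold, with $\delta_X$ the Kronecker
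delta on components. So Theorem~\ref{thm.B} gives a hypergraph category.

This datum does not come from any functor on $\Span(\mc D)$. Suppose it did, and
let $a,b\maps1\to\mathbf 2$ be the two functors. Both $a^*$ and $b^*$ would be
retractions of the bijection $F1\to F\mathbf 2$, so $a^*=b^*$. But $a^*a_!$ would
be the identity of $\R$, while $b^*a_!$ would factor through the one-element set
$F\varnothing$.
\end{example}

\begin{example}
Neither half of stability along legs implies the other. Let $\mc D$ be finite
posets. Take as displays the isomorphisms onto down-closed subsets, and as covers
the maps with cofinal image. Covers are stable along projections. But the cover
$\{1\}\to\{0<1\}$ pulls back along the display $\{0\}\to\{0<1\}$ to
$\varnothing\to\{0\}$, which is not a cover. Here composition is the usual
composition of down-closed relations, so it is associative. What fails is the
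existence of identities.

For the other half, take $\mc C=\FinSet$. Let $\mc M$ consist of the bijections and
the maps out of $\varnothing$, and let $\mc E$ consist of $1_\varnothing$ and the
maps with nonempty domain. Then $\mc M$ is stable under pushout along $\mc E$. It is
not stable along the coproduct injection $\varnothing\to1$, so corelations do not
form a category.
\end{example}

\begin{example}
Neither the equation in Theorem~\ref{thm.B}(i) nor the idempotence of $\delta_X$ is
automatic. Let $\mc D$ be nonempty finite sets, with every map a cover and only the
bijections as displays. Let $FA=\R^A$. The legs are the maps whose fibres all have
the same size. Choose nonzero reals $c_n$ with $c_1=1$, and let transfer along a leg
with fibres of size $n$ be $c_n$ times summation. Decorated relations are matrices,
and composition over $Y$ is $c_{|Y|}$ times the matrix product. This is always a
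category, with identities $c_{|Y|}^{-1}$ times the identity matrices.

The equation $1_{X\times Y}=1_X\otimes1_Y$ holds for all $X,Y$ exactly when
$c_{mn}=c_mc_n$ for all $m,n$, which is (D1). For $c_n=1/n$, so that transfer is
averaging, all four laws hold and every cylinder is an isomorphism. But $\delta_X$
is $|X|$ times the Kronecker delta, and the spiders on $X$ are not special when
$|X|>1$.
\end{example}

\end{document}
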